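\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.02in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\uin}[1]{\lvert\!\lvert\!\lvert #1 \rvert\!\rvert\!\rvert}

\title{A Short Proof of Bourin's Crossed-Heinz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B\in M_n(\C)$ be positive semidefinite and let $0<t<1$. Tian and Xu proved Bourin's inequality
\[
\uin{A^tB^{1-t}+B^tA^{1-t}}\le\uin{A+B}
\]
in the operator and Frobenius norms by two different decompositions, and then in every unitarily invariant norm by a third, much longer argument. We deduce all of these cases from one Young-type inequality, which follows in a few lines from the tangent-line bound $u^p\le 1-p+pu$. The same bound also shortens the proof of their sharp refinement
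\[
\|A^tB^{1-t}+B^tA^{1-t}\|_\F^2+4t(1-t)\|A-B\|_\F^2\le\|A+B\|_\F^2 .
\]
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $A$ and $B$ are positive semidefinite elements of the algebra $M_n(\C)$ of complex matrices of order $n\ge1$, and $I$ is its unit. The symbols $\|\cdot\|_\op$, $\|\cdot\|_\F$ and $\uin{\cdot}$ stand for the operator norm, the Frobenius norm and an arbitrary unitarily invariant norm. For $0<t<1$, the Heinz inequality~\cite{BD93} bounds $\uin{A^tB^{1-t}+A^{1-t}B^t}$ by $\uin{A+B}$. Bourin~\cite[Question~4]{Bou09} asked for the same bound on the crossed sum $C_t(A,B):=A^tB^{1-t}+B^tA^{1-t}$, that is, for
\begin{equation}\label{eq:bourin}
\uin{C_t(A,B)}\le\uin{A+B}.
\end{equation}

The crossed sum can have a larger norm than the Heinz sum~\cite[Example~3.1]{BELV15}, so~\eqref{eq:bourin} cannot be proved by comparing the two. Kittaneh and Ricard~\cite{KR25} settled the range $\frac14\le t\le\frac34$ by complex interpolation, and Sababheh and Bourin~\cite{SB26} settled the case $n=2$.

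For arbitrary $n$ and $t$, Tian and Xu~\cite{TX26a} obtained the operator norm case from a decomposition into contractions, and the Frobenius norm case from an exact remainder formula. In~\cite{TX26b} they went on to prove~\eqref{eq:bourin} in full. That proof relies on~\cite{KR25} for one range of $t$, on spectral truncation for a second, and on a variational estimate with resolvent integrals for a third.

We reprove their results. The first two theorems below are the main theorems of~\cite{TX26a}, and the third is that of~\cite{TX26b}.

\begin{theorem}\label{thm:op}
For all positive semidefinite $A,B\in M_n(\C)$ and all $0<t<1$,
\[
\|C_t(A,B)\|_\op\le\|A+B\|_\op .
\]
The right-hand side cannot be multiplied by a constant smaller than $1$.
\end{theorem}

\begin{theorem}\label{thm:frob}
For all positive semidefinite $A,B\in M_n(\C)$ and all $0<t<1$,
\begin{equation}\label{eq:frob}
\|C_t(A,B)\|_\F^2+4t(1-t)\|A-B\|_\F^2\le\|A+B\|_\F^2 ,
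\end{equation}
and for no $t$ can the coefficient $4t(1-t)$ be increased. Hence~\eqref{eq:bourin} holds in the Frobenius norm, with equality exactly when $A=B$.
\end{theorem}

\begin{theorem}\label{thm:all}
Inequality~\eqref{eq:bourin} holds for every unitarily invariant norm, all positive semidefinite $A,B\in M_n(\C)$ and all $0<t<1$.
\end{theorem}

The simplification is that one elementary estimate, Theorem~\ref{thm:young}, replaces the separate proofs of~\eqref{eq:bourin} for different norms and different ranges of $t$. It has two limits. If only the operator norm is wanted, our argument is not shorter than the one in~\cite{TX26a}; its advantage is that one further paragraph gives the Frobenius norm and all the others. Also, Theorem~\ref{thm:young} does not produce the remainder term in~\eqref{eq:frob}. For that term we keep the splitting used in~\cite{TX26a} and shorten the estimate that follows it.

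\section{Young-Type Estimate for the Operator and Ky Fan Norms}\label{sec:young}

Inequalities between Hermitian matrices refer to the positive semidefinite order. The scalar tool in both this section and the next is the tangent-line bound
\begin{equation}\label{eq:tangent}
u^p\le 1-p+pu\qquad(u\ge0,\ 0\le p\le1),
\end{equation}
with the convention $0^0=1$. Since $C_t(A,B)^*=C_{1-t}(A,B)$, we assume in this section that $0<t\le\frac12$. Put $r:=1-2t$ and $S:=A+B$, and define
\[
G(A,B):=A^tB^rA^t-2tA+\tfrac r2(A-B).
\]
The block matrices
\[
M:=\begin{pmatrix}A^tB^{r/2}&B^tA^{r/2}\end{pmatrix},\qquad
N:=\begin{pmatrix}B^{1/2}\\A^{1/2}\end{pmatrix}
\]
satisfy
\begin{equation}\label{eq:factor}
C_t(A,B)=MN,\qquad N^*N=S,\qquad MM^*=G(A,B)+G(B,A)+2tS.
\end{equation}
Thus we only need an upper bound for $G$. When $A$ and $B$ commute, Young's inequality $a^{2t}b^r\le2ta+rb$ gives $G(A,B)\le\frac r2S=rI+\frac r2(S-2I)$. In general, this bound survives after a congruence is applied to the last term.

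\begin{theorem}\label{thm:young}
Let $A,B\in M_n(\C)$ be positive semidefinite, let $0<t\le\frac12$, and put $W:=2A^t-I$. Then
\begin{equation}\label{eq:young}
G(A,B)\le rI+\tfrac r2\,W(S-2I)W .
\end{equation}
\end{theorem}

The factorization $C_t(A,B)=MN$ comes from Kittaneh and Ricard~\cite[Theorem~2.3]{KR25}, and it is also the starting point of~\cite{TX26b}. The closest predecessor of~\eqref{eq:young} is in~\cite[Section~2.2]{TX26b}. There the whole of $MM^*-2I$ is bounded by a congruence of $S-2I$ in order to compare eigenvalues, under the restrictions $A,B\le6I$ and $\frac12\le r\le\frac56$. We avoid both restrictions by giving $G(A,B)$ and $G(B,A)$ a congruence each. The device of moving a multiple of $A-B$ from one summand to the other is borrowed from the Frobenius norm argument of~\cite{TX26a}.

\begin{proof}[Proof of Theorems~\ref{thm:young} and~\ref{thm:op}]
Write $X:=A^t$. We have $B^r\le2tI+rB$ by~\eqref{eq:tangent}, and $B+WBW-2XBX=2(I-X)B(I-X)\ge0$. Therefore
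\[
XB^rX\le2tX^2+\tfrac r2(B+WBW).
\]
Since $W$ commutes with $A$ and $W^2=I+4(X^2-X)$,
\[
WBW=W(S-2I)W+(2I-A)+4(2I-A)(X^2-X).
\]
Substituting, we find
\[
G(A,B)\le rI+\tfrac r2\,W(S-2I)W+2\bigl[tX^2+r(2I-A)(X^2-X)-tA\bigr].
\]
The bracket is a function of $A$ alone. It is negative semidefinite because, for $a\ge0$ and $x=a^t$,
\[
tx^2+r(2-a)(x^2-x)\le tx^2+r(x^2-x)=x\bigl[(1-t)x-r\bigr]\le ta .
\]
Here the first step uses $(a-1)(x-1)\ge0$, and the last is~\eqref{eq:tangent} with $u=a^{1-t}$ and $p=t/(1-t)$. This proves Theorem~\ref{thm:young}.

In Theorem~\ref{thm:op} we may suppose that $S\ne0$, and scale $A$ and $B$ so that $\|S\|_\op=2$. Then~\eqref{eq:young} bounds both $G(A,B)$ and $G(B,A)$ above by $rI$. By~\eqref{eq:factor}, $MM^*\le(2r+4t)I=2I$ and $N^*N\le2I$, so $\|C_t(A,B)\|_\op\le2$. Sharpness follows from $C_t(A,A)=2A$.
\end{proof}

Every step above makes sense in a unital $C^*$-algebra, where $M$ and $N$ become a row and a column over the algebra. We thus recover the following extension from~\cite{TX26a}.

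\begin{corollary}
If $A$ and $B$ are positive elements of a unital $C^*$-algebra and $0<t<1$, then $\|A^tB^{1-t}+B^tA^{1-t}\|\le\|A+B\|$.
\end{corollary}

For the other norms we scale by each eigenvalue of $S$ in turn, instead of only the largest. Eigenvalues $\lambda_j$ and singular values $s_j$ are listed in decreasing order. We use three textbook facts~\cite[Chapters~II--IV]{Bha97}, in which $H$ is Hermitian and $Y,Z\in M_n(\C)$ are arbitrary.
\begin{itemize}
\item[(a)] (Min--max principle.) If $v^*Hv\le c\,v^*v$ on a subspace of codimension less than $j$, then $\lambda_j(H)\le c$.
\item[(b)] (Ky Fan's maximum principle.) If $v_1,\dots,v_k$ are orthonormal, then $\sum_{j\le k}v_j^*Hv_j\le\sum_{j\le k}\lambda_j(H)$.
\item[(c)] (Ky Fan's dominance theorem.) If $\sum_{j\le k}s_j(Y)\le\sum_{j\le k}s_j(Z)$ for every $k$, then $\uin{Y}\le\uin{Z}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
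We first deduce from~\eqref{eq:young} an analogue of Ando's matrix Young inequality~\cite{And95}:
\begin{equation}\label{eq:eig}
\lambda_j\bigl(G(A,B)\bigr)\le\tfrac r2\,\lambda_j(S)\qquad(1\le j\le n).
\end{equation}
Both sides are homogeneous of degree one in $(A,B)$, so it suffices to show that $\lambda_j(S)\le2$ implies $\lambda_j(G(A,B))\le r$. Let $u_1,\dots,u_{j-1}$ be orthonormal eigenvectors for the $j-1$ largest eigenvalues of $S$. If $v$ is orthogonal to every $Wu_i$, then $Wv$ is orthogonal to every $u_i$, and hence $v^*W(S-2I)Wv\le0$. Now~\eqref{eq:young} and~(a) give~\eqref{eq:eig}. By symmetry, the same bound holds for $G(B,A)$.

Let $x_j$ and $y_j$ be orthonormal left and right singular vectors of $C:=C_t(A,B)$, so that $s_j(C)=x_j^*MNy_j$. By the Cauchy--Schwarz inequality, followed by~\eqref{eq:factor}, (b) and~\eqref{eq:eig},
\[
2\sum_{j\le k}s_j(C)\le\sum_{j\le k}\bigl(x_j^*MM^*x_j+y_j^*N^*Ny_j\bigr)
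\le\Bigl(\frac r2+\frac r2+2t+1\Bigr)\sum_{j\le k}\lambda_j(S)=2\sum_{j\le k}s_j(S)
\]
for every $k$. The theorem follows from~(c).
\end{proof}

\section{Mean Value Estimate for the Frobenius Remainder}\label{sec:frob}

Now let $0<t<1$, and again put $r:=1-2t$. As in~\cite[Section~3]{TX26a}, we write $C_t(A,B)=U+V^*$ with
\[
U:=A^tB^{1-t}+\tfrac r2(A-B),\qquad V:=A^{1-t}B^t-\tfrac r2(A-B),
\]
and compute in eigenbases of $A$ and $B$. The scalar estimate that is needed is equivalent to the one proved there by a hyperbolic substitution. We obtain it by averaging~\eqref{eq:tangent}.

\begin{theorem}\label{thm:scalar}
Let $a,b\ge0$ and $0<t<1$, and put $z:=\frac r2(a-b)$. Then
\begin{equation}\label{eq:scalar}
(a^tb^{1-t}+z)^2+(a^{1-t}b^t-z)^2\le2ab+2z^2 .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:scalar} and~\ref{thm:frob}]
By continuity we may take $a$ and $b$ positive and distinct. On the interval between them, the function $u\mapsto ab/u^2$ has mean value $1$. By~\eqref{eq:tangent}, its $t$-th power has a mean value $m\in[0,1]$, and
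\[
a^{1-t}b^t-a^tb^{1-t}=r\int_b^a\Bigl(\frac{ab}{u^2}\Bigr)^{t}du=2zm .
\]
Since $a^{1-t}b^t\cdot a^tb^{1-t}=ab$, the left-hand side of~\eqref{eq:scalar} equals $2ab+2z^2-4z^2m(1-m)$. This proves Theorem~\ref{thm:scalar}.

Take orthonormal bases with $Ae_i=a_ie_i$ and $Bf_j=b_jf_j$. Then $e_i^*A^pB^qf_j=a_i^pb_j^q\,e_i^*f_j$ for $p,q\ge0$, and $\|Z\|_\F^2=\sum_{i,j}|e_i^*Zf_j|^2$ for every $Z$. Applying~\eqref{eq:scalar} entry by entry gives
\begin{align*}
\|C_t(A,B)\|_\F^2\le2\|U\|_\F^2+2\|V\|_\F^2
&\le\sum_{i,j}\bigl(4a_ib_j+r^2(a_i-b_j)^2\bigr)|e_i^*f_j|^2\\
&=\|A+B\|_\F^2-(1-r^2)\|A-B\|_\F^2 .
\end{align*}
This is~\eqref{eq:frob}, as $1-r^2=4t(1-t)$. In particular, $\|C_t(A,B)\|_\F=\|A+B\|_\F$ forces $A=B$, and the converse holds because $C_t(A,A)=2A$.

For sharpness, let $A=aI$ and $B=bI$ with $a,b$ positive and distinct. Then $C_t(A,B)^2=(4ab+4z^2m^2)I$, so
\[
\|A+B\|_\F^2-\|C_t(A,B)\|_\F^2=(1-r^2m^2)\|A-B\|_\F^2 .
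\]
Since $m\to1$ as $a\to b$, no coefficient larger than $1-r^2$ is admissible in~\eqref{eq:frob}.
\end{proof}

\end{document}
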